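\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\K}{\mathbf K}
\newcommand{\Wd}{\mathbf W_d}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Dirichlet problems with measure coefficients beyond the Kato class: a sharp square Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We prove existence, uniqueness and a Feynman--Kac formula for the Dirichlet problem for $\frac12\Delta u+\nabla u\cdot\mu+u\nu=-\rho$ in dimension $d\ge3$, with continuous boundary data. The coefficients are signed measures, and the Kato condition on them is replaced by a local bound for the Riesz transform. This covers all measures giving mass $O(r^{d-1}\theta(r))$ to balls of radius $r$, provided $\int_0^1\theta(r)^2\,dr/r<\infty$. The condition is sharp. For every gauge $\theta$ that violates it, uniqueness fails in the unit ball for an arbitrarily small drift of this growth, even among solutions that are $C^1$ up to the boundary.

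\medskip
\noindent\textbf{Key Words:} Dirichlet problem; measure-valued drift; Riesz transform; Wolff potential; probabilistic representation.

\medskip
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 35J25; Secondary 60H30, 60J55, 42B20.

\section{Introduction}

Let $D\subset\Rd$, $d\ge3$, be a bounded domain, and let $\mu=(\mu_1,\dots,\mu_d)$, $\nu$, $\rho$ be finite signed measures carried by $D$. We study the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\mathcal Au:=\tfrac12\Delta u+\nabla u\cdot\mu+u\nu=-\rho&&\text{in }D,\\
&u=\varphi&&\text{on }\partial D.
\end{aligned}\right.
\end{equation}

For coefficients that are functions, with $\mu=b\,dx$ and $|b|^2$ in the Kato class $\K_{d,2}$, the probabilistic solution of \eqref{P} is due to Gerhard \cite{Ge}; see \cite{CZhao,CZ} for more general operators. For measures $\mu\in\K_{d,1}$, Bass and Chen \cite{BC} constructed Brownian motion with drift $\mu$, and Kim and Song \cite{KS} estimated its heat kernel.

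Our starting point is the main theorem of Yang and Zhang \cite{YZ}. They assume that $D$ is $C^{1,1}$, that $\varphi\in C^{1,\alpha}(\partial D)$, and that the Feynman--Kac functional of $\nu$ has finite expectation at one point. They obtain a solution in $C^1(D)\cap C(\overline D)$ when $\mu,\nu,\rho\in\K_{d,1}$. If the measures lie in the smaller class $\K_{d,1-\alpha}$, they also prove uniqueness in $C^{1,\alpha}(D)$ and a global $C^{1,\alpha}$ estimate.

Larger classes of drifts have been treated in other settings. Kinzebulatov \cite{Ki1} constructed Feller processes on $\Rd$ for weakly form-bounded measures that admit suitable smooth approximations. Drifts in the critical $L^q$-Morrey spaces, $q>1$, are studied in \cite{Ki2,Kr}, and drifts on smooth hypersurfaces in \cite{Po}. For the Dirichlet problem in rough domains with drifts that are functions, see \cite{Ho,MP}.

\medskip
In this paper we solve \eqref{P} when the drift is dominated by a measure $\sigma$ whose Riesz transform has small norm on $L^2(\sigma|_B)$ for all small balls $B$ (Theorem \ref{main}). In particular, it suffices that each of the three coefficients $\pi$ satisfies
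\begin{equation}\label{Wolff}
\lim_{r\to0}\ \sup_{x}\int_0^r\Big(\frac{|\pi|(B_t(x))}{t^{d-1}}\Big)^2\frac{dt}t=0 .
\end{equation}
The class $\K_{d,1}$ corresponds to \eqref{Wolff} without the square. Condition \eqref{Wolff} includes both the drifts of \cite{Ge} and those of \cite{YZ}, as well as measures that are not weakly form-bounded. The datum $\varphi$ is merely continuous. Uniqueness holds in every bounded domain. So does existence if the boundary values are taken along the paths of the diffusion, and they are taken continuously in Lipschitz domains, among others. Theorem \ref{reg} recovers the regularity statements of \cite{YZ} under weaker hypotheses.

We then show that \eqref{Wolff} is the exact limit among growth conditions. The problem is well posed for all drifts with $|\mu|(B_r(x))\le Cr^{d-1}\theta(r)$ if and only if
\begin{equation}\label{Dini}
\int_0^1\theta(r)^2\,\frac{dr}r<\infty
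\end{equation}
(Theorem \ref{sharp}). The same condition decides whether mean exit times are uniformly bounded over smooth drifts of this growth, so the threshold does not depend on the notion of solution. The case $\theta\equiv1$ shows that smallness in the critical $L^1$-Morrey space is not enough.

\medskip
The method of \cite{YZ} rests on pointwise gradient bounds for the heat kernel. Under \eqref{Wolff}, however, gradients of solutions may be unbounded, and we control them in $L^p(|\mu|)$ instead. The square in \eqref{Wolff} comes from the oddness of the gradient of the Newtonian kernel, through a theorem of Eiderman, Nazarov and Volberg \cite{ENV}. As in \cite{BC,Ki1}, the resolvent is a Neumann series; the use of an exponent $p>d-1$ follows \cite{Ki1}. Positivity comes from a Harnack inequality, proved by harmonic approximation at all scales and the weighted maximum device of \cite{KrS}; compare \cite{DS}. For the counterexample we use the known martingale structure of the Cauchy transform on Cantor sets (see \cite{MTV,ENV}), to which we add a stopping rule.

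Section 2 contains the hypotheses and the notion of solution. In Section 3 we prove local estimates and construct the diffusion. Sections 4 and 5 treat $\nu=0$ and general $\nu$, and Section 6 proves that \eqref{Dini} is necessary.

\section{Framework}

We write $|\pi|$ for the total variation of a signed or vector measure, and identify a function $h$ with $h\,dx$. Recall that $\pi\in\K_{d,a}$ means that $M^a_\pi(r):=\sup_x\int_{B_r(x)}|x-y|^{a-d}|\pi|(dy)\to0$ as $r\to0$.

\begin{dfn}
Let $\mathcal W_\pi(r)$ denote the supremum in \eqref{Wolff}. We say that $\pi$ belongs to the \emph{Wolff class} $\Wd$ if $\mathcal W_\pi(r)\to0$ as $r\to0$.
\end{dfn}

\begin{remark}
(i) Fubini's theorem and the Cauchy--Schwarz inequality give $\mathcal W_\pi(r)\le M^1_\pi(r)^2$ and $\mathcal W_{b}(r)\le CM^2_{|b|^2}(r)$. Thus $\Wd$ contains $\K_{d,1}$ and all $b$ with $|b|^2\in\K_{d,2}$.

(ii) Let $\frac12<a\le1$, and let $\pi$ be a Cantor measure with $\pi(B_r(x))\asymp r^{d-1}(\log\frac er)^{-a}$ for $r\le 1$ and $x$ in its support. Then $\pi\in\Wd$, while $\int|x-y|^{1-d}\pi(dy)=\infty$ on the whole support. So $\pi$ is neither in $\K_{d,1}$ nor weakly form-bounded (see Remark \ref{examples}).
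\end{remark}

For a finite positive measure $\sigma$ and $\delta>0$, set
\[
R_{\sigma,\delta}f(x)=\int_{|x-y|>\delta}\frac{x-y}{|x-y|^d}f(y)\,\sigma(dy).
\]
Let $N(\sigma)$ be the least $N\le\infty$ such that $\sigma(B_r(x))\le Nr^{d-1}$ and $\|R_{\sigma,\delta}\|_{L^2(\sigma)\to L^2(\sigma)}\le N$ for all $x,r,\delta$. It is homogeneous of degree one in $\sigma$, and does not increase when $\sigma$ is restricted. We use two published results. By Nazarov, Treil and Volberg \cite{NTV},
\begin{equation}\label{NTV}
\sup_\delta\|R_{\sigma,\delta}\|_{L^s(\sigma)\to L^s(\sigma)}\le C(d,s)N(\sigma),\qquad1<s<\infty.
\end{equation}
By \cite[Theorem 4.6]{ENV},
\begin{equation}\label{ENV}
\sup_\delta\|R_{\sigma,\delta}\|^2_{L^2(\sigma)\to L^2(\sigma)}\le C(d)\sup_{x\in\operatorname{supp}\sigma}\int_0^\infty\Big(\frac{\sigma(B_t(x))}{t^{d-1}}\Big)^2\frac{dt}t .
\end{equation}

Fix $p\in(d-1,\infty)$ and put $\alpha=1-(d-1)/p$. Unless stated otherwise, $c,C$ depend only on $d$ and $p$. The number $\e=\e(d,p)>0$ is fixed by finitely many requirements of the form $C\e\le1$, which appear in Sections 3 and 4. Our hypothesis is the following.

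\begin{itemize}
\item[\textbf{(H)}] There are $r_0>0$ and a compactly supported finite positive measure $\sigma$ with $N(\sigma|_B)\le\e$ for every ball $B$ of radius $r_0$. Moreover $\mu=b\sigma$ with $|b|\le1$, and $\nu,\rho$ have densities in $L^p(\sigma)$.
\end{itemize}

\begin{prp}\label{WH}
If $\mu,\nu,\rho\in\Wd$, then \textup{(H)} holds for every $p>d-1$ with $\sigma=|\mu|+|\nu|+|\rho|$. The radius $r_0$ depends only on $d$, $p$ and the rate at which $\mathcal W_\sigma(r)\to0$.
\end{prp}

\begin{proof}
Clearly $\sigma\in\Wd$. Integration over $(t,2t)$ gives $\sigma(B_t(x))\le Ct^{d-1}\mathcal W_\sigma(2t)^{1/2}$. If $B$ has radius $r$, the integral in \eqref{ENV} for $\sigma|_B$ is therefore at most $\mathcal W_\sigma(r)+C(r^{1-d}\sigma(B))^2\le C\mathcal W_\sigma(2r)$. Hence $N(\sigma|_B)\le C\mathcal W_\sigma(2r)^{1/2}$.
\end{proof}

\begin{remark}\label{examples}
A measure $\sigma$ is weakly form-bounded with bound $\delta$ if, for some $\lambda$, the kernel of $(\lambda-\Delta)^{-1/2}$ has norm at most $\delta$ on $L^2(\sigma)$. This kernel exceeds $c|x-y|^{1-d}$ near the diagonal, so $N(\sigma|_B)\le C\delta$ for small balls. Thus (H) allows all such measures with small $\delta$. By \cite{CMM} it also allows small multiples of surface measure on a compact Lipschitz hypersurface.
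\end{remark}

Fix a radial function $0\le\psi\in C_c^\infty(B_1(0))$ with integral one, and let $\psi_n(x)=2^{nd}\psi(2^nx)$.

\begin{dfn}\label{weak}
Let $\Omega$ be open and $u\in C(\Omega)$. Suppose that $\nabla(\psi_n*u)$ converges weakly in $L^2(K,|\mu|)$ for each compact $K\subset\Omega$. We then denote the limit by $\nabla_\mu u$ and define the distributions
\[
\LL u=\tfrac12\Delta u+\nabla_\mu u\cdot\mu,\qquad\mathcal Au=\LL u+u\nu .
\]
A \emph{weak solution} of \eqref{P} is a function $u\in C(\overline D)$ such that $\nabla_\mu u$ exists in $D$, $\mathcal Au=-\rho$ in $D$, and $u=\varphi$ on $\partial D$.
\end{dfn}

For $u\in C^1$ we have $\nabla_\mu u=\nabla u$. So the weak solutions of \cite{YZ} are exactly our weak solutions that belong to $C^1(D)$.

Finally, we call $z\in\partial D$ \emph{porous} if there are $\kappa>0$ and $r_k\downarrow0$ such that $B_{r_k}(z)\setminus D$ contains a ball of radius $\kappa r_k$. Every point with an exterior cone is porous.

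\section{Preliminary results}

We assume (H) in Sections 3--5, and write $\|\cdot\|_s$ for the norm of $L^s(\sigma)$ when $s<\infty$. Let $\Gamma$ and $G_\lambda$ be the kernels of $(-\frac12\Delta)^{-1}$ and $(\lambda-\frac12\Delta)^{-1}$ on $\Rd$. The same letters denote the convolution operators.

\begin{lem}\label{trace}
Let $B$ be a ball of radius $r\le r_0$, let $2\le s\le p$, and let $f\in L^s(\sigma)$ vanish off $B$. Then $\nabla(\psi_n*\Gamma(f\sigma))$ converges weakly in $L^s(\sigma|_B)$ to a limit $T_Bf$, and $\|T_Bf\|_s\le C\e\|f\|_s$. If $s=p$, then
\begin{equation}\label{hold}
\sup_{\Rd}|\Gamma(f\sigma)|+r^\alpha[\Gamma(f\sigma)]_{C^\alpha(\Rd)}\le C\e^{1-1/p}r^\alpha\|f\|_p .
\end{equation}
\end{lem}

\begin{proof}
The kernel $k_n=\nabla(\psi_n*\Gamma)$ is odd, equals $\nabla\Gamma$ for $|x|\ge2^{-n}$, and is bounded by $C\min(2^{n(d-1)},|x|^{1-d})$. Apply \eqref{NTV} to its part on $\{|x|>2^{-n}\}$ and Schur's test to the rest. This shows that $f\mapsto k_n*(f\sigma)$ has norm at most $C\e$ on $L^s(\sigma|_B)$, uniformly in $s\in[2,p]$ by interpolation. For $f,g$ Lipschitz on $B$,
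\[
\int_Bg\,k_n*(f\sigma)\,d\sigma=\frac12\int_B\!\int_Bk_n(x-y)\big(g(x)f(y)-g(y)f(x)\big)\sigma(dx)\sigma(dy).
\]
The integrand is bounded by a multiple of $|x-y|^{2-d}$, which is integrable. So these integrals converge, and weak convergence follows by density. For \eqref{hold}, H\"older's inequality gives
\[
\int_{B_t(x)}|f|\,d\sigma\le\e^{1-1/p}(t\wedge r)^{d-2+\alpha}\|f\|_p\qquad(x\in\Rd,\ t>0),
\]
and we sum the bounds for $\Gamma$ and $\nabla\Gamma$ over dyadic annuli.
\end{proof}

We require $\|T_B\|\le\frac12$. Then $I-b\cdot T_B$ is inverted on all the spaces $L^s(\sigma|_B)$, $2\le s\le p$, by the same Neumann series.

\begin{lem}\label{local}
\textup{(i)} Suppose $\LL u=-g\sigma-h$ in $\Omega$, with $g\in L^p(\sigma)$ and $h$ locally bounded. Then $f:=b\cdot\nabla_\mu u+g$ belongs to $L^p_{\rm loc}(\Omega,\sigma)$, and $u\in C^\alpha_{\rm loc}(\Omega)$. If $r\le r_0$ and $B^*=B_{2r}(x_0)\Subset\Omega$, then
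\begin{equation}\label{cacc}
r^\alpha\|f1_{B_r(x_0)}\|_p\le C\e^{1/p}\big(\sup_{B^*}|u|+r^2\sup_{B^*}|h|\big)+Cr^\alpha\|g\|_p .
\end{equation}
\textup{(ii)} If $\LL u_k=-h_k$ in $\Omega$ with $h_k$ locally bounded, and $u_k\to u$, $h_k\to h$ locally uniformly, then $\LL u=-h$.
\end{lem}

\begin{proof}
(i) Since $|\mu|=|b|\sigma$ and $|b|\le1$, we have $f\in L^2_{\rm loc}(\Omega,\sigma)$. Let $B\Subset\Omega$ be a ball of radius at most $r_0$. The function $w=u-\Gamma(f1_B\sigma)$ satisfies $\frac12\Delta w=-h$ in $B$, so it is $C^1$ there. By Lemma \ref{trace},
\begin{equation}\label{inteq}
f=b\cdot T_B(f1_B)+b\cdot\nabla w+g\qquad\sigma\text{-a.e. in }B.
\end{equation}
For $\zeta\in C_c^\infty(B)$ it follows that
\begin{equation}\label{comm}
(I-b\cdot T_B)(\zeta f)=b\cdot[\zeta,T_B](f1_B)+\zeta\,b\cdot\nabla w+\zeta g .
\end{equation}
The commutator has a kernel bounded by a multiple of $|x-y|^{2-d}$. By the growth of $\sigma$ and Young's inequality, it maps $L^{s}(\sigma|_B)$ into $L^{s_1}(\sigma|_B)$ whenever $0\le\frac1s-\frac1{s_1}<\frac1{d-1}$. For such exponents in $[2,p]$, \eqref{comm} shows that $f\in L^s_{\rm loc}$ implies $f\in L^{s_1}_{\rm loc}$. After finitely many steps $f\in L^p_{\rm loc}$, and then $u\in C^\alpha_{\rm loc}$ by \eqref{hold}.

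Put $I(y,t)=t^\alpha\|f1_{B_t(y)}\|_p$, and let $Z$ be the right side of \eqref{cacc} with $C=1$. Take $B=B_t(y)\subset B^*$ with $t\le r$. By \eqref{hold} and the interior gradient estimate for the Poisson equation,
\[
t\sup_{B_{t/2}(y)}|\nabla w|\le C\big(\sup_{B^*}|u|+t^2\sup_{B^*}|h|+\e^{1-1/p}I(y,t)\big).
\]
Since $\sigma(B)^{1/p}\le\e^{1/p}t^{1-\alpha}$, \eqref{inteq} yields $I(y,t/2)\le C\e I(y,t)+CZ$.

We absorb the first term as in \cite{Si}. The number $S=\sup\{I(x,t):B_{2t}(x)\subset B^*\}$ is finite. Each ball $B_t(x)$ in this supremum is covered by $C$ balls $B_{t/4}(y)$ with $y\in B_t(x)$, and $I(y,t/2)\le S$ for such $y$. Hence $S\le C\e S+CZ$, which gives \eqref{cacc}.

(ii) By \eqref{cacc} applied to differences, $f_k=b\cdot\nabla_\mu u_k$ converges in $L^p_{\rm loc}$ to some $f$. On a ball $B$ as above, the functions $w_k=u_k-\Gamma(f_k1_B\sigma)$ and their Laplacians converge uniformly. So $w_k\to w:=u-\Gamma(f1_B\sigma)$ in $C^1_{\rm loc}(B)$, and $\frac12\Delta w=-h$. Thus $\nabla_\mu u=T_B(f1_B)+\nabla w$ exists. Passing to the limit in \eqref{inteq} gives $f=b\cdot\nabla_\mu u$, as required.
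\end{proof}

\begin{lem}\label{harnack}
If $u\ge0$, $\LL u=0$ in $\Omega$, and $B_R(z)\Subset\Omega$ with $R\le r_0$, then $\sup_{B_{R/2}(z)}u\le Cu(z)$. Consequently, a solution of $\LL u=0$ in a connected open set that attains its maximum is constant.
\end{lem}

\begin{proof}
Let $B_{2t}(x)\subset B_R(z)$ and $M=\sup_{B_{2t}(x)}u$. By \eqref{hold} and \eqref{cacc}, there is a harmonic function $w$ on $B_t(x)$ with $|u-w|\le C_1\e M$. The classical Harnack inequality for $w+C_1\e M$ gives
\begin{equation}\label{almost}
u(y)\ge c_1u(x)-2C_1\e M,\qquad|y-x|\le t/2,
\end{equation}
with $c_1=c_1(d)$. Choose $\beta>0$ with $(9/8)^\beta c_1>2$, and require $2^{\beta+2}C_1\e\le c_1$.

Let $\delta(x)=R-|x-z|$, and let $x$ maximize $\delta^\beta u$ on $\overline{B_R(z)}$. We may assume that the maximum is positive. For $t=\delta(x)/4$ we have $M\le2^\beta u(x)$, so \eqref{almost} gives $u(y)\ge\frac12c_1u(x)$ when $|y-x|\le\delta(x)/8$. If $|x-z|\ge\delta(x)/8$, one such $y$ has $\delta(y)=\frac98\delta(x)$, which contradicts maximality. So we may take $y=z$, and obtain $\max\delta^\beta u\le2c_1^{-1}R^\beta u(z)$. This is the first assertion. For the second, apply it to $\max u-u$.
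\end{proof}

\begin{lem}\label{barrier}
Let $B$ be a ball of radius $r\le r_0$, and let $h$ be bounded and vanish off $B$. There is $w\in C(\Rd)$ with $\LL w=-h$ in $B$ and $|w-\Gamma h|\le C\e r^2\sup|h|$.
\end{lem}

\begin{proof}
Take $w=\Gamma h+\Gamma(f\sigma)$ with $f=(I-b\cdot T_B)^{-1}(1_Bb\cdot\nabla\Gamma h)$. Then $\|f\|_p\le C\e^{1/p}r^{2-\alpha}\sup|h|$, and \eqref{hold} applies.
\end{proof}

We turn to the resolvent. Let $\MM$ be the space of measures $h\,dx+f\sigma$ with $h$ bounded and $f\in L^p(\sigma)$, and let
\[
\DD=\{u\in C_b(\Rd):\Delta u\in\MM\}.
\]
Below, $C'$ may also depend on $\sigma$ and $r_0$, and $C_0$ is the space of continuous functions vanishing at infinity. As in the proof of \eqref{hold},
\begin{equation}\label{Gl}
\sup|G_\lambda(f\sigma)|\le C'\lambda^{-\alpha/2}\|f\|_p,\qquad[G_\lambda(f\sigma)]_{C^\alpha}\le C'\|f\|_p .
\end{equation}
Hence $\DD=G_\lambda\MM$ for every $\lambda>0$. Since $\sigma$ has compact support, the map $f\mapsto G_\lambda(f\sigma)$ is compact from $L^p(\sigma)$ to $C_0$. For $u\in\DD$, Lemma \ref{trace} shows that $\nabla(\psi_n*u)$ converges weakly in $L^p(\sigma)$. So $\LL$ maps $\DD$ into $\MM$.

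\begin{lem}\label{resolvent}
For all large $\lambda$, the map $\lambda-\LL:\DD\to\MM$ has an inverse $U_\lambda$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The map $f\mapsto U_\lambda(f\sigma)$ is compact from $L^p(\sigma)$ to $C_0$, with norm at most $C'\lambda^{-\alpha/2}$.
\item[\textup{(ii)}] $U_\lambda(\psi_n*\pi)\to U_\lambda\pi$ uniformly, for each $\pi\in\MM$.
\item[\textup{(iii)}] On bounded Borel functions, $U_\lambda$ is the resolvent of a conservative Feller process $(X_t,P_x)$.
\end{itemize}
\end{lem}

\begin{proof}
Set $S_\lambda\pi=b\cdot\nabla_\mu G_\lambda\pi$ and $\widetilde S_\lambda f=S_\lambda(f\sigma)$. We first show that $\|\widetilde S_\lambda\|\le\frac12$ on $L^p(\sigma)$ for large $\lambda$.

Let $s=\lambda^{-1/2}\le r_0/2$. Partition $\Rd$ into cubes $Q$ of diameter $s$, and let $B_Q$ be the concentric balls of radius $2s$. With $j_s(x)=\min(s^{-1}|x|^{2-d},s|x|^{-d})$, we have $|\nabla(G_\lambda-\Gamma)|\le Cj_s$ for $|x|\le3s$ and $|\nabla G_\lambda|\le Cj_s$ for $|x|\ge s$. Thus
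\[
|\widetilde S_\lambda f|\le|T_{B_Q}(f1_{B_Q})|+Cj_s*(|f|\sigma)\quad\text{on }Q .
\]
The balls $B_Q$ have bounded overlap, and $\sup j_s*\sigma\le C\e+sr_0^{-d}\sigma(\Rd)$. Lemma \ref{trace} and Schur's test give $\|\widetilde S_\lambda\|\le C\e+C's$, as needed.

For $u\in\DD$, the equation $(\lambda-\LL)u=\pi$ is equivalent to $u=G_\lambda(\pi+F\sigma)$ with $F=S_\lambda\pi+\widetilde S_\lambda F$. Its unique solution is therefore
\begin{equation}\label{U}
U_\lambda\pi=G_\lambda\pi+G_\lambda(F\sigma),\qquad F=(I-\widetilde S_\lambda)^{-1}S_\lambda\pi .
\end{equation}
This gives (i). Next, $G_\lambda(\psi_n*\pi)=\psi_n*G_\lambda\pi\to G_\lambda\pi$ uniformly, and $S_\lambda(\psi_n*\pi)\to S_\lambda\pi$ weakly in $L^p(\sigma)$. So (ii) follows from \eqref{U} and compactness.

For (iii), consider $\LL$ on $\{u\in\DD\cap C_0:\LL u\in C_0\}$. The range of $\lambda-\LL$ is $C_0$, by \eqref{U}. For $h\in C_c^\infty$ we have $\|S_\lambda h\|_p=O(1/\lambda)$, so $\lambda U_\lambda h\to h$ uniformly by \eqref{Gl}. Hence the domain is dense.

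We check the positive maximum principle. Suppose that $u$ in the domain has a maximum at $x_0$ and that $h=\LL u$ satisfies $h(x_0)>0$. Let $w$ be given by Lemma \ref{barrier} for $h1_B$, where $B=B_r(x_0)$. Since $\Gamma1_B(x)=\Gamma1_B(x_0)-|x-x_0|^2/d$ on $B$, for small $r$ we have
\[
w(x_0)-\max_{\partial B}w\ge h(x_0)r^2\big(1/d-C\e-o(1)\big)>0 .
\]
But $\LL(u+w)=0$ in $B$, so this contradicts Lemma \ref{harnack}.

By the Hille--Yosida theorem \cite[Chapter 4, Theorem 2.2]{EK}, these three properties give a Feller semigroup whose resolvent on $C_0$ is $U_\lambda$. By \eqref{U}, $U_\lambda h(x)$ is continuous under bounded pointwise convergence of $h$. The identification therefore extends to bounded Borel $h$. Finally $\lambda U_\lambda1=1$, so the semigroup is conservative.
\end{proof}

We take $X$ with right continuous paths having left limits, and with its usual filtration $(\mathcal F_t)$. Continuous additive functionals (CAFs) are obtained by mollification, as in \cite{BC,YZ}.

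\begin{prp}\label{process}
For each $\pi\in\MM$, the limit $A^\pi_t=\lim_n\int_0^t(\psi_n*\pi)(X_s)\,ds$ exists in $L^2(P_x)$, locally uniformly in $t$. It is a CAF of finite variation, with the following properties.
\begin{itemize}
\item[\textup{(i)}] For $u\in\DD$, the process $u(X_t)-A_t^{\LL u}$ is a martingale.
\item[\textup{(ii)}] For bounded Borel $h$ and $f\in L^p(\sigma)$, we have $A_t^{h\,dx}=\int_0^th(X_s)ds$ and $A^{hf\sigma}_t=\int_0^th(X_s)\,dA_s^{f\sigma}$.
\item[\textup{(iii)}] For $f\in L^p(\sigma)$ and $a,t>0$, we have $\sup_xE_x\exp(aA_t^{|f|\sigma})<\infty$.
\item[\textup{(iv)}] $X_t=X_0+W_t+A_t^\mu$ for a Brownian motion $W$. In particular $X$ is continuous. For each $r>0$,
\begin{equation}\label{short}
\sup_xP_x\big(\sup_{s\le t}|X_s-x|\ge r\big)=O(t^2)\qquad(t\to0).
\end{equation}
\end{itemize}
\end{prp}

\begin{proof}
We may assume $\pi\ge0$. Let $u_n=U_\lambda(\psi_n*\pi)$ and $Z^n_t=\int_0^te^{-\lambda s}(\psi_n*\pi)(X_s)ds$. By the Markov property,
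\begin{align*}
E_x(Z^n_\infty-Z^m_\infty)^2&=2E_x\int_0^\infty e^{-\lambda s}(u_n-u_m)(X_s)\,d(Z^n-Z^m)_s\\
&\le2\sup|u_n-u_m|\,\sup(u_n+u_m).
\end{align*}
This tends to zero by Lemma \ref{resolvent}(ii). Also $Z_t^n+e^{-\lambda t}u_n(X_t)=E_x[Z^n_\infty\mid\mathcal F_t]$. By Doob's inequality, $\sup_xE_x\sup_t|Z^n_t-Z^m_t|^2\to0$. A subsequence thus converges uniformly, almost surely under every $P_x$, and defines an increasing CAF $A^\pi$. In the limit,
\[
e^{-\lambda t}U_\lambda\pi(X_t)+\int_0^te^{-\lambda s}dA^\pi_s=E_x\Big[\int_0^\infty e^{-\lambda s}dA_s^\pi\,\Big|\,\mathcal F_t\Big].
\]
The same estimate, with $h$ in place of $\psi_m*\pi$, gives the first identity in (ii). Taking $\pi=(\lambda-\LL)u$ and integrating by parts gives (i).

For the second identity in (ii), let $\pi=f\sigma\ge0$. If $h$ is uniformly continuous, then $|\psi_n*(h\pi)-h\,\psi_n*\pi|\le o(1)\,\psi_n*\pi$. The identity follows, because $A^\pi$ is continuous and $s\mapsto h(X_s)$ has only countably many discontinuities. It extends to bounded Borel $h$ by the monotone class theorem and Lemma \ref{resolvent}(i).

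For small $t$ we have $E_xA_t^{|f|\sigma}\le e\,U_{1/t}(|f|\sigma)(x)\le C't^{\alpha/2}\|f\|_p$. Khasminskii's lemma (see \cite[Section 3]{YZ}) gives
\begin{equation}\label{mom}
\sup_xE_x\big(A_t^{|f|\sigma}\big)^k\le k!\,\big(C't^{\alpha/2}\|f\|_p\big)^k,\qquad k\ge1 .
\end{equation}
Together with the Markov property, this proves (iii).

Apply (i) and (ii) to the real and imaginary parts of $e^{i\xi\cdot x}$, and integrate by parts. We find that $\exp(i\xi\cdot(X_t-A_t^\mu)+\frac12|\xi|^2t)$ is a local martingale. It is bounded on finite intervals, hence a martingale. So $X-X_0-A^\mu$ is a Brownian motion. Finally, \eqref{short} follows from \eqref{mom} with $k\ge4/\alpha$.
\end{proof}

If $\mu\in\K_{d,1}$, the uniqueness theorem of \cite{BC} and (iv) identify $X$ with the process used in \cite{YZ}.

\section{The case $\nu=0$}

For an open set $O$, let $\tau_O=\inf\{t\ge0:X_t\notin O\}$.

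\begin{lem}\label{ito}
Let $\pi\in\MM$, let $\LL u=-\pi$ in $\Omega$, and let $x\in O\Subset\Omega$. Then $u(X_{t\wedge\tau_O})+A^\pi_{t\wedge\tau_O}$ is a $P_x$-martingale.
\end{lem}

\begin{proof}
Take $O\Subset O'\Subset\Omega$. By Lemma \ref{local}, the restriction $\pi'$ of $-\frac12\Delta u$ to $O'$ belongs to $\MM$, and $u-\Gamma\pi'$ is harmonic in $O'$. Let $\zeta\in C_c^\infty(O')$ equal one near $\overline O$. Then $\tilde u=\Gamma\pi'+\zeta(u-\Gamma\pi')$ belongs to $\DD$ and equals $u$ near $\overline O$. The measure $\LL\tilde u+\pi$ vanishes near $\overline O$, so its CAF vanishes up to time $\tau_O$. Now apply Proposition \ref{process}(i).
\end{proof}

\begin{lem}\label{exit}
\textup{(i)} $\sup_xE_x\tau_D$ is bounded by a constant depending only on $d,p,r_0$ and $\diam D$.

\textup{(ii)} From any $x\in D$, the process enters any given ball in $D$ before $\tau_D$ with positive probability.

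\textup{(iii)} If $z\in\partial D$ is porous and $\varphi\in C(\partial D)$, then $E_x\tau_D\to0$ and $E_x\varphi(X_{\tau_D})\to\varphi(z)$ as $D\ni x\to z$.
\end{lem}

\begin{proof}
Let $4s\le r_0$. Lemmas \ref{barrier} and \ref{ito}, with $B=B_{4s}(y)$ and $h=1_B$, give
\begin{equation}\label{ball}
\sup_xE_x\tau_{B_{3s}(y)}\le Cs^2 .
\end{equation}
Next take $h=1_{B_s(y)}$. Then $\Gamma h(x)=s^2\Phi(|x-y|/s)$ for a fixed strictly decreasing function $\Phi$. For $s<|x-y|\le2s$, let $P$ be the $P_x$-probability of leaving the annulus $\{s<|\cdot-y|<3s\}$ through its inner sphere. The same two lemmas give $\Phi(2)\le P\Phi(1)+(1-P)\Phi(3)+C\e$. Therefore
\begin{equation}\label{hit}
P_x\big(X\text{ reaches }\overline{B_s(y)}\text{ before }\tau_{B_{3s}(y)}\big)\ge c\qquad\text{if }|x-y|\le2s.
\end{equation}

Take $s=r_0/4$ and $y=x+2se_1$. By \eqref{ball} and \eqref{hit}, the first coordinate gains $s$ within time $Cs^2$ with probability at least $c/2$. Repeating this more than $\diam D/s$ times gives $\inf_xP_x(\tau_D\le T)\ge c'>0$, where $T,c'$ depend only on the quantities in (i). The Markov property yields (i). Assertion (ii) follows by applying \eqref{hit} along a chain of small balls in $D$.

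For (iii), let $B_{\kappa r_k}(y_k)\subset B_{r_k}(z)\setminus D$ for $k\ge1$. We may assume $4r_{k+1}\le r_k$ for all $k\ge0$. Apply \eqref{hit} with $y=y_k$ and $s=r_k,r_k/2,\dots$, until $s<\kappa r_k$. It shows that, from any point of $\overline{B_{r_k}(z)}$, the process leaves $D$ before $B_{4r_k}(z)$ with probability at least $c_\kappa>0$. By the strong Markov property, $P_x(\tau_D>\tau_{B_r(z)})\to0$ as $x\to z$, for every $r>0$. Together with (i) and \eqref{ball}, this proves (iii).
\end{proof}

Let $\tau_k$ be the exit time from $\{x\in D:\dist(x,\partial D)>1/k\}$, so that $\tau_k\uparrow\tau_D$. We say that $u$ \emph{has boundary values $\varphi$ along paths} if
\begin{equation}\label{paths}
u(X_{\tau_k})\to\varphi(X_{\tau_D})\qquad P_x\text{-a.s., for every }x\in D.
\end{equation}
This holds whenever $u\in C(\overline D)$ and $u=\varphi$ on $\partial D$. Write $H\varphi(x)=E_x\varphi(X_{\tau_D})$ and $G^D\pi(x)=E_xA^\pi_{\tau_D}$.

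\begin{thm}\label{nuzero}
Let $\varphi\in C(\partial D)$ and $\pi\in\MM$. Then $u=H\varphi+G^D\pi$ is the unique function in $C_b(D)$ that satisfies $\LL u=-\pi$ in $D$ and \eqref{paths}. At every porous point $z$ we have $\lim_{x\to z}u(x)=\varphi(z)$. Moreover, $f\mapsto G^D(f\sigma)$ is compact from $L^p(\sigma)$ to $C_b(D)$.
\end{thm}

\begin{proof}
We first prove the equation when $\pi=h\,dx$ with $h\in C_b(\Rd)$. The function $u$ is bounded by Lemma \ref{exit}(i); extend it by zero off $D$. By the Markov property and \eqref{short},
\[
E_xu(X_t)-u(x)=-E_x\int_0^th(X_s)ds+O(P_x(\tau_D\le t))=-th(x)+o(t),
\]
locally uniformly in $D$. So $u_\lambda=\lambda U_\lambda u$ satisfies
\[
\LL u_\lambda=\lambda(u_\lambda-u)=\int_0^\infty\lambda^2e^{-\lambda t}\big(E_\cdot u(X_t)-u\big)dt\longrightarrow-h
\]
locally uniformly in $D$ as $\lambda\to\infty$. In particular $u_\lambda\to u$ locally uniformly, and Lemma \ref{local}(ii) gives $\LL u=-h$.

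For general $\pi$, fix a large $\lambda$ and set $v=U_\lambda\pi$. Stop the martingale $v(X_t)-\lambda\int_0^tv(X_s)ds+A_t^\pi$ at $\tau_D$, treating $\pi\ge0$ first. This shows that $A^\pi_{\tau_D}$ is integrable and that
\begin{equation}\label{GD}
G^D\pi=v-Hv+\lambda G^D(v\,dx).
\end{equation}
By the first step, $u\in C_b(D)$ and $\LL u=\LL v-\lambda v=-\pi$. The limit at porous points follows from \eqref{GD} and Lemma \ref{exit}(iii). Compactness follows from \eqref{GD} and Lemma \ref{resolvent}(i).

By the strong Markov property,
\[
u(X_{\tau_k})+A^\pi_{\tau_k}=E_x[\varphi(X_{\tau_D})+A^\pi_{\tau_D}\mid\mathcal F_{\tau_k}].
\]
Since $X$ and $A^\pi$ are continuous, $\varphi(X_{\tau_D})+A^\pi_{\tau_D}$ is $\bigvee_k\mathcal F_{\tau_k}$-measurable. Martingale convergence gives \eqref{paths}.

Conversely, any solution $u\in C_b(D)$ satisfies $u(x)=E_x[u(X_{\tau_k})+A^\pi_{\tau_k}]$, by Lemma \ref{ito}. Letting $k\to\infty$ and using \eqref{paths} proves uniqueness.
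\end{proof}

\section{The case $\nu\ne0$}

Let $L=A^\nu$, $V=A^\rho$ and $\mathfrak g(x)=E_x[e^{L_{\tau_D}}]$. As in \cite{YZ}, we assume that
\begin{equation}\label{gauge}
\mathfrak g(x_0)<\infty\quad\text{for some }x_0\in D.
\end{equation}
This is automatic if $\nu\le0$. By Jensen's inequality, $\mathfrak g\ge c_0:=\exp(-\sup G^D|\nu|)>0$. Put $S_k=k\wedge\tau_k$. Almost surely, $S_k=\tau_k$ for all large $k$.

\begin{lem}\label{FK}
Under \eqref{gauge}, the set $D_*=\{x\in D:\mathfrak g(x)<\infty\}$ is dense in $D$. If $u\in C_b(D)$ satisfies $\mathcal Au=-\rho$ and \eqref{paths}, then
\begin{equation}\label{stopped}
u(x)=E_x\big[e^{L_{S_k}}u(X_{S_k})\big]+E_x\int_0^{S_k}e^{L_s}dV_s,\qquad x\in D.
\end{equation}
For $x\in D_*$, the first term on the right converges to $E_x[e^{L_{\tau_D}}\varphi(X_{\tau_D})]$.
\end{lem}

\begin{proof}
Let $B\subset D$ be a ball. By Lemma \ref{exit}(ii), $P_{x_0}(X_t\in B,\,t<\tau_D)>0$ for some rational $t$. Since $E_{x_0}[e^{L_t}\mathfrak g(X_t);t<\tau_D]\le\mathfrak g(x_0)$, the ball meets $D_*$.

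Apply Lemma \ref{ito} with $\pi=\rho+u\nu$, use Proposition \ref{process}(ii), and integrate by parts. The process $e^{L_t}u(X_t)+\int_0^te^{L_s}dV_s$, stopped at $S_k$, is then a local martingale. Its supremum is integrable by Proposition \ref{process}(iii), which proves \eqref{stopped}. Finally,
\[
c_0e^{L_{S_k}}\le e^{L_{S_k}}\mathfrak g(X_{S_k})=E_x[e^{L_{\tau_D}}\mid\mathcal F_{S_k}].
\]
So the variables $e^{L_{S_k}}$ are uniformly integrable when $x\in D_*$, and the last assertion follows.
\end{proof}

We can now prove the well-posedness theorem.

\begin{thm}\label{main}
Let $D\subset\Rd$, $d\ge3$, be any bounded domain, and let $\varphi\in C(\partial D)$. Assume \textup{(H)}, which holds in particular if $\mu,\nu,\rho\in\Wd$, and assume \eqref{gauge}. Then
\begin{equation}\label{rep}
u(x)=E_x\Big[e^{L_{\tau_D}}\varphi(X_{\tau_D})+\int_0^{\tau_D}e^{L_s}dV_s\Big]
\end{equation}
is the unique function in $C_b(D)$ that satisfies $\mathcal Au=-\rho$ and has boundary values $\varphi$ along paths. It belongs to $C^\alpha_{\rm loc}(D)$ and tends to $\varphi(z)$ at every porous point $z$.

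Consequently, \eqref{P} has at most one weak solution. If every boundary point is porous, for example if $D$ is Lipschitz, then it has exactly one, given by \eqref{rep}.
\end{thm}

\begin{proof}
By Theorem \ref{nuzero}, a function $u\in C_b(D)$ satisfies $\mathcal Au=-\rho$ and \eqref{paths} if and only if
\[
u-\mathcal Ku=H\varphi+G^D\rho,\qquad\mathcal Ku:=G^D(u\nu),
\]
and $\mathcal K$ is compact on $C_b(D)$. If $u=\mathcal Ku$, Lemma \ref{FK} with zero data shows that $u$ vanishes on $D_*$, hence on $D$. By the Fredholm alternative, there is exactly one solution for each pair $(\varphi,\rho)$. Its interior and boundary continuity follow from Lemma \ref{local} and Theorem \ref{nuzero}, applied with $\pi=\rho+u\nu$.

It remains to prove \eqref{rep}. Let $u_1$ be the solution with data $(1,0)$. By Lemma \ref{FK}, $u_1=\mathfrak g\ge c_0$ on $D_*$, so $u_1>0$ on $D$. Fatou's lemma in \eqref{stopped} now gives $\mathfrak g\le u_1$ on $D$. Thus $D_*=D$.

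Next, apply Lemma \ref{FK} and monotone convergence to the solution with data $(0,|\rho|)$. This shows that $E_x\int_0^{\tau_D}e^{L_s}dA^{|\rho|}_s$ is bounded in $x$. We may therefore let $k\to\infty$ in both terms of \eqref{stopped} for general data, and obtain \eqref{rep}.
\end{proof}

\begin{thm}\label{reg}
Let $u$ be as in Theorem \ref{main}.
\begin{itemize}
\item[\textup{(i)}] If $\mu,\nu,\rho\in\Wd$, then $u\in C^a_{\rm loc}(D)$ for every $a<1$.
\item[\textup{(ii)}] If $\mu,\nu,\rho\in\K_{d,1}$, then $u\in C^1(D)$.
\item[\textup{(iii)}] Let $0<\beta<1$, let $D$ be a $C^{1,\beta}$ domain, and let $\varphi\in C^{1,\beta}(\partial D)$. Suppose that $[\pi]_\beta:=\sup_{x,r}r^{1-d-\beta}|\pi|(B_r(x))$ is finite for $\pi=\mu,\nu,\rho$. Then
\[
\|u\|_{C^{1,\beta}(\overline D)}\le c_1\big(\|\varphi\|_{C^{1,\beta}(\partial D)}+[\rho]_\beta+\|u\|_{C(\overline D)}\big),
\]
where $c_1$ depends only on $D$, $\beta$, $[\mu]_\beta$ and $[\nu]_\beta$.
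\end{itemize}
\end{thm}

\begin{proof}
Definition \ref{weak} does not involve $p$ or $\sigma$. So (i) follows from Proposition \ref{WH} and Lemma \ref{local} with $p$ large.

For (ii), take $\sigma=|\mu|+|\nu|+|\rho|$. Then $\LL u=-g\sigma$ with $g$ bounded. On small balls, $T_B$ is an absolutely convergent integral operator of norm at most $\frac12$ on $L^\infty(\sigma|_B)$. The commutator in \eqref{comm} maps $L^p$ into $L^\infty$, so $f$ is locally bounded. Thus $f1_B\sigma\in\K_{d,1}$, and $k_n*(f1_B\sigma)$ converges uniformly. Hence $\Gamma(f1_B\sigma)$ is $C^1$, and so is $u$.

For (iii), let $H_0$ and $G_0^D$ be the harmonic extension and the Green operator of $\frac12\Delta$ in $D$. The operator $H_0$ is bounded from $C^{1,\beta}(\partial D)$ to $C^{1,\beta}(\overline D)$ by \cite[Theorems 8.33 and 8.34]{GT}. Summation over dyadic annuli bounds $\|\Gamma\pi\|_{C^{1,\beta}(\overline D)}$ by a multiple of $[\pi]_\beta$, for $\pi$ carried by $D$. The same bound then holds for $G_0^D\pi=\Gamma\pi-H_0\Gamma\pi$.

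Therefore $\mathcal K_0w=G_0^D(\nabla w\cdot\mu+w\nu)$ is bounded from $C^1(\overline D)$ to $C^{1,\beta}(\overline D)$, and compact on the latter space. By the uniqueness in Theorem \ref{main}, $I-\mathcal K_0$ is injective. So $w=\mathcal K_0w+H_0\varphi+G_0^D\rho$ has a solution in $C^{1,\beta}(\overline D)$, which must be $u$. The estimate follows from this equation and the interpolation inequality $\|w\|_{C^1}\le\delta\|w\|_{C^{1,\beta}}+C_\delta\|w\|_{C(\overline D)}$.
\end{proof}

Since $|\pi|(B_r(x))\le r^{d-1+\beta}M_\pi^{1-\beta}(r)$, Theorems \ref{main} and \ref{reg} contain the main theorem of \cite{YZ}.

\section{Necessity of the square Dini condition}

A \emph{gauge} is a nondecreasing function $\theta:(0,1]\to(0,\infty)$ such that $\theta(r)/r$ is nonincreasing. We normalize $\theta(1)=1$, so that $r\le\theta(r)\le1$. Up to this normalization, every concave modulus of continuity is a gauge, and so is $\theta\equiv1$. For a measure or function $\pi$ on $\mathbb R^n$, where $n=2$ or $n=d$, set
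\[
\|\pi\|_\theta=\sup_{x\in\mathbb R^n,\ 0<r\le1}\frac{|\pi|(B_r(x))}{r^{n-1}\theta(r)} .
\]
If \eqref{Dini} fails, then $\theta(r)/r\to\infty$ as $r\to0$.

A smooth function $u$ without critical points solves $\frac12\Delta u+b\cdot\nabla u=0$ for a drift with $|b|=|\Delta u|/(2|\nabla u|)$. To make this drift small, we will move $\Delta u$ to places where $|\nabla u|$ is large. The next lemma does this in two variables. A third variable will keep $\nabla u$ away from zero.

\begin{lem}\label{plane}
Suppose that \eqref{Dini} fails. For every $\Lambda\ge1$ and $\kappa>0$, there is a smooth periodic function $v$ on $\mathbb R^2$ such that $F:=1+\Delta v\ge0$ and
\[
|v|\le\kappa,\quad|\nabla v|\le3\Lambda,\quad\|\nabla v\|_\theta\le\kappa,\quad\|F1_{\{|\nabla v|<\Lambda\}}\|_\theta\le\kappa,\quad\|F\|_\theta\le C,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
In this proof $c,C$ are absolute constants. Let $\gamma\le1/10$ be the reciprocal of an integer. It will be fixed as an absolute constant at the end of Step 2, and until then $c,C$ do not depend on it. Let $\eta,\ell_0\in(0,1)$ be small.

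\smallskip
\emph{Step 1: scales and trees.}
Put $h_k=\gamma^{-2k}\eta\theta(\ell_0)/\ell_0$. Given $\ell_k$, let $n_k$ be the least integer $n\ge1/\gamma$ for which $t=\gamma\ell_k/n$ satisfies $h_{k+1}t\le\eta\theta(t)$. Set
\[
\ell_{k+1}=\gamma\ell_k/n_k,\qquad\Theta_k=h_k\ell_k,\qquad m_k=h_k\ell_k^2 .
\]
Then $m_{k+1}=m_k/n_k^2$ and $\Theta_{k+1}=\Theta_k/(\gamma n_k)\le\Theta_k\le\eta$. We claim that
\[
\tfrac12\eta\theta(\ell_k)\le\Theta_k\le\eta\theta(\ell_k).
\]
The upper bound holds by definition, and we prove the lower bound by induction. If $n_k=1/\gamma$, then $\Theta_{k+1}=\Theta_k$ and there is nothing to prove. Otherwise $t=\gamma\ell_k/(n_k-1)$ lies in $[\ell_{k+1},2\ell_{k+1}]$, and $2\Theta_{k+1}\ge h_{k+1}t>\eta\theta(t)\ge\eta\theta(\ell_{k+1})$.

Since $\theta(r)/r$ is nonincreasing, the claim gives
\begin{equation}\label{scales}
h_kr\le\eta\theta(r)\le2h_{k+1}r\qquad(\ell_{k+1}\le r\le\ell_k).
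\end{equation}
Hence $\eta^2\int_{\ell_{k+1}}^{\ell_k}\theta^2\,dr/r\le2\gamma^{-4}\Theta_k^2$, and so $\sum_k\Theta_k^2=\infty$.

Let $Q_0$ be the closed square of side $\ell_0$ centred at the origin. A square of generation $k$ has side $\ell_k$. We divide it into $n_k^2$ equal cells, and its \emph{children} are the squares of side $\ell_{k+1}$ concentric with these cells. For each square $Q$ of generation $k$, choose a smooth function $\phi_Q$ supported in $Q$, with $0\le\phi_Q\le2h_k$ and $\int\phi_Q=m_k$.

Consider a finite tree with root $Q_0$ that contains either all or none of the children of each of its squares. Its \emph{density} is $f=\sum\phi_Q$, the sum running over the leaves. Each square of generation $k$ in the tree has $f$-mass $m_k$.

Let $\ell_{k+1}\le r\le\ell_k$. The squares of generation $k+1$ that meet $B_r(x)$ lie in $B_{3r}(x)$, and $f\le2h_k$ on leaves of earlier generations. So $\int_{B_r(x)}f\le Ch_{k+1}r^2$. By \eqref{scales}, and by $m_0=\eta\ell_0\theta(\ell_0)$ for $r\ge\ell_0$, we obtain
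\begin{equation}\label{growth}
\|f\|_\theta\le C\gamma^{-2}\eta .
\end{equation}

\smallskip
\emph{Step 2: averages of the field.}
Let $\mathsf K(x)$ be the gradient of the fundamental solution of $\Delta$ in the plane, a positive multiple of $x/|x|^2$. For a square $Q$ of generation $k$ in the tree, put
\[
M_Q(f)=\frac1{m_k}\int_Q(\mathsf K*f)\,f\,dx=\frac1{m_k}\int_Q\big(\mathsf K*(f1_{Q^c})\big)f\,dx .
\]
The second equality holds because $\mathsf K$ is odd. By the first formula, $M_Q$ is the average of $M_{Q'}$ over the children $Q'$ whenever $Q$ is not a leaf. By the second, $M_{Q_0}=0$.

The children of a square of generation $j$ are centred on a lattice of mesh $a_j=\ell_j/n_j$. They have side $\gamma a_j$ and mass $h_ja_j^2$. Summing over the siblings of $Q$ and of its ancestors gives
\[
\ell_k\int_{Q^c}\frac{f(y)\,dy}{\dist(y,Q)^2}\le C\ell_k\sum_{j<k}h_j\log n_j=C\sum_{j<k}\gamma^{2(k-j)}\Theta_k\log n_j .
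\]
Here $\log n_j=\log(1/\gamma)+\log(\Theta_j/\Theta_{j+1})$ and $\Theta_k\log(\Theta_j/\Theta_{j+1})\le\Theta_j-\Theta_{j+1}$. Therefore
\begin{equation}\label{tail}
\ell_k\int_{Q^c}\frac{f(y)\,dy}{\dist(y,Q)^2}\le C(\gamma\Theta_k+e_k),\qquad e_k:=\sum_{j<k}\gamma^{2(k-j)}(\Theta_j-\Theta_{j+1}),
\end{equation}
and $\sum_ke_k\le\eta$. The left side of \eqref{tail} controls the oscillation of $\mathsf K*(f1_{Q^c})$ on $Q$. Hence
\begin{equation}\label{osc}
|\mathsf K*(f1_{Q^c})-M_Q|\le C(\gamma\Theta_k+e_k)\quad\text{on }Q.
\end{equation}
In particular, if $Q'$ is a child of $Q$ in the tree, then
\begin{equation}\label{incr}
|M_{Q'}-M_Q-\mathsf K*(f1_{Q\setminus Q'})|\le C(\gamma\Theta_k+e_k+e_{k+1})\quad\text{on }Q'.
\end{equation}

The sum of $1/|i|$ over any $q$ distinct nonzero points of $\mathbb Z^2$ is at most $C\sqrt q$. So any $q$ siblings of $Q'$ contribute at most $C\Theta_k\sqrt q/n_k$ to $|\mathsf K*f|$ on $Q'$. Also $|\mathsf K*\phi_Q|\le C\Theta_k$. Thus
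\begin{equation}\label{upper}
|M_{Q'}-M_Q|\le C\eta,\qquad\text{and}\qquad|\mathsf K*f-M_Q|\le C\eta\ \text{ on each leaf }Q.
\end{equation}

We also need a lower bound. Let $\gamma\le\delta\le\frac14$, and let $Q'$ lie in one of the $\lfloor\delta n_k\rfloor$ rightmost columns of children of $Q$. Consider the first component of $\mathsf K*(f1_{Q\setminus Q'})$ on $Q'$. The siblings in these columns contribute at most $C\sqrt\delta\,\Theta_k$ in absolute value. All other siblings contribute positively, and those in the left half of $Q$ contribute at least $c\Theta_k$ in total. Now fix $\delta$, and then $\gamma$, small enough. By \eqref{incr}, a proportion at least $\delta/2$ of the children satisfy
\begin{equation}\label{lower}
|M_{Q'}-M_Q|\ge s_k:=\big(c\Theta_k-C(e_k+e_{k+1})\big)_+ .
\end{equation}
The numbers $s_k$ do not depend on the tree. Since $\sum\Theta_k^2=\infty$ and $\sum e_k<\infty$, we have $\sum s_k^2=\infty$.

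\smallskip
\emph{Step 3: stopping.}
Start from $f_0=\phi_{Q_0}$. Obtain $f_{k+1}$ from $f_k$ by adding the children of each leaf $Q$ of generation $k$ with $|M_Q(f_k)|<2\Lambda$. Fix $J$ and let $f=f_J$.

Let $Q$ be a square of generation $k$ in the tree of $f$. The function $f-f_k$ is supported on the squares $P$ of generation $k$ in that tree. On each of them it has integral zero and $L^1$ norm at most $2m_k$. Also $\dist(P,Q)\ge\diam P$ for $P\ne Q$. By \eqref{tail}, on $Q$ we have
\[
|\mathsf K*((f-f_k)1_{Q^c})|\le C\sum_{P\ne Q}\frac{\ell_km_k}{\dist(P,Q)^2}\le C\eta .
\]
So $|M_Q(f)-M_Q(f_k)|\le C\eta$, by \eqref{osc}.

The parent of each leaf was subdivided, while the leaves of generation less than $J$ were not. By the stopping rule and \eqref{upper}, if $\eta$ is below an absolute constant, then
\begin{equation}\label{field}
\begin{aligned}
|\mathsf K*f|&\le2\Lambda+\tfrac12&&\text{on all leaves},\\
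|\mathsf K*f|&\ge2\Lambda-\tfrac12&&\text{on the leaves of generation less than }J.
\end{aligned}
\end{equation}
The field $\mathsf K*f$ is continuous, harmonic off the leaves, and vanishes at infinity. The upper bound therefore holds in the whole plane.

Let $p_Jm_0$ be the total mass of the leaves of generation $J$. For each $k<J$, the subdivided squares of generation $k$ have total mass at least $p_Jm_0$. Orthogonality of martingale differences and \eqref{lower} give
\[
p_Jm_0\,\frac\delta2\sum_{k<J}s_k^2\le\int|\mathsf K*f|^2f\,dx\le9\Lambda^2m_0 .
\]
Hence $p_J\to0$ as $J\to\infty$.

\smallskip
\emph{Step 4: periodization.}
Let $\ell=\sqrt{m_0}=\ell_0\sqrt{h_0}$. For fixed $\eta$, both $\ell$ and $\ell_0/\ell$ tend to zero with $\ell_0$. We assume $\ell_0\le\ell/2$. The function $F=\sum_{i\in\mathbb Z^2}f(\cdot-\ell i)$ has mean one. Let $v$ be the periodic solution of $\Delta v=F-1$ with mean zero.

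By scaling, the gradient of the periodic Green function differs from $\mathsf K$ by at most $C/\ell$ on $[-\frac34\ell,\frac34\ell]^2$. Hence $|\nabla v-\mathsf K*f|\le C\ell$ on $[-\frac12\ell,\frac12\ell]^2$, and the mean of $|\nabla v|$ is at most $C\ell$. For small $\ell_0$, \eqref{field} shows that $|\nabla v|\le3\Lambda$, that $|v|\le C\Lambda\ell$, and that $F1_{\{|\nabla v|<\Lambda\}}$ has mean at most $p_J$.

For discs of radius $r\le\ell$, we use \eqref{growth} and $|\nabla v|\le3\Lambda$. For $\ell\le r\le1$, the integral of a nonnegative $\ell$-periodic function over such a disc is at most $Cr^2\le Cr\theta(r)$ times its mean. We obtain
\[
\|F\|_\theta\le C,\qquad\|F1_{\{|\nabla v|<\Lambda\}}\|_\theta\le C(\eta+p_J),\qquad\|\nabla v\|_\theta\le C\Lambda\ell/\theta(\ell).
\]
It remains to choose $\eta$ small, then $\ell_0$ small, and then $J$ large.
\end{proof}

Let $\mathbb B$ be the unit ball of $\Rd$. Vector fields on $\mathbb B$ are extended by zero.

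\begin{prp}\label{counter}
Suppose that \eqref{Dini} fails, and let $\delta>0$.
\begin{itemize}
\item[\textup{(i)}] There are a vector field $b$, smooth on $\overline{\mathbb B}\setminus\{0\}$, with $\|b\|_\theta\le\delta$, and a function $u\in C^1(\overline{\mathbb B})$, such that
\[
\tfrac12\Delta u+b\cdot\nabla u=0\ \text{ weakly in }\mathbb B,\qquad u=0\ \text{ on }\partial\mathbb B,\qquad u(0)=1 .
\]
\item[\textup{(ii)}] There are vector fields $b_m\in C^\infty(\overline{\mathbb B})$ with $\|b_m\|_\theta\le\delta$ whose diffusions satisfy $E_0\tau_{\mathbb B}\to\infty$ as $m\to\infty$.
\end{itemize}
\end{prp}

\begin{proof}
(i) Let $u_0=1-|x|^4$, so that $|\nabla u_0|=4|x|^3$ and $\Delta u_0=-4(d+2)|x|^2$. The disjoint open sets
\[
\Omega_{j,i}=\{2^{-j-1}<|x|<2^{-j},\ |x_i|>|x_l|\text{ for all }l\ne i\},\qquad j\ge0,\ 1\le i\le d,
\]
cover $\mathbb B$ up to a null set. We modify $u_0$ inside each of them.

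Fix $\Omega=\Omega_{j,i}$, and let $\Lambda=2^j\Lambda_0$ with $\Lambda_0\ge1$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and set $a=\chi\Delta u_0$. Let $v$ be given by Lemma \ref{plane} with some $\kappa\le1$. We regard $v$ as a function of two coordinates other than $x_i$, which is possible because $d\ge3$. Its $d$-dimensional $\theta$-norms are bounded by $C(d)$ times the planar ones. Define
\[
u=u_0+av\quad\text{in }\Omega .
\]

Once $\chi$ is fixed, take $\kappa$ so small that $|v\nabla a|\le\frac12|\partial_iu_0|$ in $\Omega$. Since $\partial_iv=0$,
\begin{equation}\label{nondeg}
|\nabla u|\ge|\partial_iu|\ge\tfrac12|\partial_iu_0|\ge\frac{|\nabla u_0|}{2\sqrt d}\ge c\,8^{-j}.
\end{equation}
It follows that $|a\nabla v|\le|\nabla u|+2|\nabla u_0|\le C|\nabla u|$. Thus $|a|/|\nabla u|\le C/\Lambda$ wherever $|\nabla v|\ge\Lambda$. Moreover,
\[
\Delta u=aF+(1-\chi)\Delta u_0+2\nabla a\cdot\nabla v+v\Delta a .
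\]
Therefore, in $\Omega$,
\[
\frac{|\Delta u|}{|\nabla u|}\le\frac{CF}\Lambda+C_j1_{\{\chi\ne1\}}+C_{j,\chi}\big(F1_{\{|\nabla v|<\Lambda\}}+|\nabla v|+|v|\big),
\]
where $C$ depends only on $d$, and $C_j,C_{j,\chi}$ do not depend on $\kappa$.

Since $\theta(r)/r\to\infty$, we have $\|1_E\|_\theta\to0$ as $|E|\to0$. Choose $\chi$ so that $\Omega\cap\{\chi\ne1\}$ has small measure, and then choose $\kappa$ small. This gives
\begin{equation}\label{piece}
\big\|1_\Omega\,\Delta u/|\nabla u|\big\|_\theta\le C2^{-j}/\Lambda_0 .
\end{equation}

Do this in every $\Omega_{j,i}$, and put $u=u_0$ elsewhere. The supports of the modifications accumulate only at the origin. So $u$ is smooth on $\overline{\mathbb B}\setminus\{0\}$ and vanishes on $\partial\mathbb B$. It has no critical point in $\overline{\mathbb B}\setminus\{0\}$, by \eqref{nondeg}. On $\Omega_{j,i}$ we have
\[
|u-u_0|\le C|x|^2,\qquad|\nabla u|\le2|\nabla u_0|+3\cdot2^j\Lambda_0|\Delta u_0|\le C\Lambda_0|x| .
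\]
Hence $u\in C^1(\overline{\mathbb B})$ and $u(0)=1$. Define
\[
b=-\frac{\Delta u}{2|\nabla u|^2}\,\nabla u .
\]
Summing \eqref{piece} gives $\|b\|_\theta\le C/\Lambda_0$, which is at most $\delta$ for large $\Lambda_0$. The equation holds classically off the origin. Since $\nabla u$ is bounded and $b\in L^1$, cutting off test functions near the origin shows that it holds weakly in $\mathbb B$.

(ii) For each $m\ge1$, we have $u=u_0$ in a neighbourhood of the sphere $|x|=2^{-m}$. Let $u_m$ equal $u$ outside this sphere and $u_0$ inside it; this function is smooth. Choose a smooth function $0\le\zeta_m\le1$ that equals one for $|x|\ge2^{-m}$, and whose support inside the sphere lies in that neighbourhood and avoids the origin. Then $b_m=\zeta_mb$ is smooth, $|b_m|\le|b|$, and
\[
\tfrac12\Delta u_m+b_m\cdot\nabla u_m=\tfrac12(1-\zeta_m)\Delta u_0\ge-2(d+2)4^{-m}.
\]
It\^o's formula gives $1=u_m(0)\le2(d+2)4^{-m}E_0\tau_{\mathbb B}$.
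\end{proof}

Combining the two halves of the paper gives the exact threshold.

\begin{thm}\label{sharp}
Let $d\ge3$ and let $\theta$ be a gauge. The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\int_0^1\theta(r)^2\,dr/r<\infty$.
\item[\textup{(b)}] For every bounded Lipschitz domain $D$, every $\varphi\in C(\partial D)$, and all $\mu$, $\nu\le0$, $\rho$ with finite $\theta$-norms, problem \eqref{P} has exactly one weak solution.
\item[\textup{(c)}] There is $\delta>0$ such that, whenever $\|b\|_\theta\le\delta$, zero is the only weak solution in $C^1(\overline{\mathbb B})$ of $\frac12\Delta u+b\cdot\nabla u=0$ that vanishes on $\partial\mathbb B$.
\item[\textup{(d)}] There is $\delta>0$ such that $E_0\tau_{\mathbb B}$ is bounded uniformly over all drifts $b\in C^\infty(\overline{\mathbb B})$ with $\|b\|_\theta\le\delta$.
\end{itemize}
\end{thm}

\begin{proof}
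Assume (a). Since $\mathcal W_\pi(r)\le\|\pi\|_\theta^2\int_0^r\theta^2\,dt/t$, Proposition \ref{WH} and Theorem \ref{main} give (b), and (b) implies (c). For $\|b\|_\theta\le1$, $\nu=\rho=0$ and $p=d$, the radius $r_0$ in Proposition \ref{WH} depends only on $d$ and $\theta$. By Proposition \ref{process}, $X$ is the usual diffusion when $b$ is bounded. So Lemma \ref{exit}(i) gives (d).

If (a) fails, then (c) and (d) fail by Proposition \ref{counter}, and hence so does (b).
\end{proof}

\begin{remark}
(i) For $\theta(r)=(\log\frac er)^{-a}$ with $0\le a\le1$, the problem is well posed for all drifts of this growth exactly when $a>\frac12$. A logarithmic growth bound implies the Kato condition only for $a>1$. The case $a=\frac12$ shows that the power $2$ in \eqref{Wolff} cannot be replaced by any larger power.

(ii) Solutions outside $C^1(D)$ have to be admitted as soon as $\int_0^1\theta\,dr/r=\infty$. Take $\mu=0$, $\nu=0$ and $\rho=\theta(|x|)|x|^{-1}1_{\{x_1>0\}}dx$ on $\mathbb B$. Then $\|\rho\|_\theta<\infty$, while $\partial_1(\psi_n*\Gamma\rho)(0)\to\infty$.

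(iii) Theorem \ref{sharp} concerns growth conditions, and its necessity part concerns the drift. We do not claim that (H) is necessary for each individual measure, or that the conditions on $\nu$ and $\rho$ are optimal.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} R. F. Bass and Z.-Q. Chen, Brownian motion with singular drift, Ann. Probab. 31 (2003), 791--817.
\bibitem{CZ} Z.-Q. Chen and T. Zhang, Time-reversal and elliptic boundary value problems, Ann. Probab. 37 (2009), 1008--1043.
\bibitem{CZhao} Z.-Q. Chen and Z. Zhao, Diffusion processes and second order elliptic operators with singular coefficients for lower order terms, Math. Ann. 302 (1995), 323--357.
\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982), 361--387.
\bibitem{DS} D. De Silva and O. Savin, Quasi-Harnack inequality, arXiv:1803.10183.
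\bibitem{ENV} V. Eiderman, F. Nazarov and A. Volberg, Vector-valued Riesz potentials: Cartan type estimates and related capacities, Proc. London Math. Soc. 101 (2010), 727--758; numbering as in arXiv:0801.1855.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.
\bibitem{Ge} W. D. Gerhard, The probabilistic solution of the Dirichlet problem for $\frac12\Delta+\langle a,\nabla\rangle+b$ with singular coefficients, J. Theoret. Probab. 5 (1992), 503--520.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{Ho} S. Hofmann, The Dirichlet problem for elliptic equations with singular drift terms, arXiv:2502.03665.
\bibitem{KS} P. Kim and R. Song, Two-sided estimates on the density of Brownian motion with singular drift, Illinois J. Math. 50 (2006), 635--688.
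\bibitem{Ki1} D. Kinzebulatov, Strong Feller processes with measure-valued drifts, arXiv:1508.05983.
\bibitem{Ki2} D. Kinzebulatov, Parabolic equations and SDEs with time-inhomogeneous Morrey drift, arXiv:2301.13805.
\bibitem{Kr} N. V. Krylov, Elliptic equations in Sobolev spaces with Morrey drift and the zeroth-order coefficients, arXiv:2204.13255.
\bibitem{KrS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Math. USSR-Izv. 16 (1981), 151--164.
\bibitem{MTV} J. Mateu, X. Tolsa and J. Verdera, The planar Cantor sets of zero analytic capacity and the local $T(b)$-theorem, J. Amer. Math. Soc. 16 (2003), 19--28.
\bibitem{MP} S. Mayboroda and A. Pacati, Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains, arXiv:2610.19983.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, Int. Math. Res. Not. 1998, no. 9, 463--487.
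\bibitem{Po} N. I. Portenko, Generalized Diffusion Processes, Amer. Math. Soc., 1990.
\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{YZ} S. Yang and T. Zhang, Dirichlet boundary value problems for elliptic operators with measure data: a probabilistic approach, arXiv:1804.01819.
\end{thebibliography}

\end{document}
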